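\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}^2}
\newcommand{\cM}{\mathcal{M}^2}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ld}{\mathrm{D}_\mu}
\newcommand{\A}[1]{\textbf{\textup{(#1)}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Normal constraints in law: a short proof]{A short proof of well-posedness for forward and
backward stochastic differential equations with normal constraints in law}
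\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Briand, Cardaliaguet, Chaudru de Raynal and Hu proved by penalization that stochastic differential
equations with a normal constraint in law are well posed in three settings: forward, forward with a
common noise, and backward. We obtain the three theorems from one elementary construction. We follow
the unconstrained equation and, whenever the law reaches the boundary, make the solution jump by $\ep$
times the normal vector. These approximations satisfy the constraint and the Skorokhod condition
exactly, so the estimate which gives uniqueness also gives their convergence. The proof uses no It\^o
formula on the Wasserstein space and no second derivative of the constraint.
\end{abstract}

\maketitle

\section{Introduction}

We study stochastic differential equations (SDEs) in which a reflection keeps the law of the solution
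inside a given set. The subject starts with Briand, Elie and Hu \cite{BEH}, who considered scalar
backward equations (BSDEs) under a constraint on an expectation. The forward counterpart is treated in
\cite{BCGL}, and Jabir \cite{Jab} built weak solutions under convex constraints on the marginals.
Briand, Cardaliaguet, Chaudru de Raynal and Hu \cite{BCCH} then allowed any dimension, a general
constraint $H(\mu)\ge0$ and a common noise. Among later works on the backward equation, Qu and Wang
\cite{QW} handle mean reflection in possibly nonconvex domains by a fixed point followed by successive
approximations, and Qian \cite{Qi} uses penalization for obstacles depending on both the solution and
its law.

Our purpose is to give a much shorter proof of the well-posedness theorems of \cite{BCCH}. We know of
no other proof of them in their generality than the original one.

\subsection{Outline of the paper}

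\subsubsection*{On SDEs with normal constraint in law}
Let $H$ be a real function on the set $\mathcal P^2(\R^n)$ of probability measures with a finite second
moment, and let $\ld H$ be its Lions derivative. Given independent Brownian motions $B$ and $W$, the
forward problem is
\begin{equation}\label{eq:F}
\left\{\begin{aligned}
&X_t=X_0+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma_0(s,X_s)\,dB_s+\int_0^t\sigma_1(s,X_s)\,dW_s
 +\int_0^t\ld H([X_s|W])(X_s)\,dK_s,\\
&H([X_t|W])\ge0,\qquad \int_0^T H([X_s|W])\,dK_s=0,
\end{aligned}\right.
\end{equation}
where $[X_t|W]$ is the conditional law of $X_t$ given the common noise $W$, and $K$ is nondecreasing
and adapted to $W$. When $W$ is absent, the constraint bears on the law $[X_t]$ and $K$ is deterministic.

\subsubsection*{BSDEs with normal constraint in law}
In the backward problem $H$ is concave, $K$ is deterministic, and
\begin{equation}\label{eq:B}
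\left\{\begin{aligned}
&Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dB_s+\int_t^T\ld H([Y_s])(Y_s)\,dK_s,\\
&H([Y_t])\ge0,\qquad \int_0^T H([Y_s])\,dK_s=0.
\end{aligned}\right.
\end{equation}

\subsubsection*{Main results}
Theorem \ref{thm:F} states that \eqref{eq:F} is well posed. It contains both Theorem 8 (no common noise)
and Theorem 11 (common noise, with its moment bounds) of \cite{BCCH}, in the numbering of the arXiv
version. Theorem \ref{thm:B} states that \eqref{eq:B} is well posed, and contains Theorem 24 of
\cite{BCCH}. Our assumptions are weaker: $H$ need not be $C^2$, and the common noise no longer requires
$b$ or $H$ to be bounded. We do not revisit the particle systems and the partial differential equations
studied in that paper.

The original proofs solve penalized McKean--Vlasov equations and must then measure how much the
constraint is violated. With a common noise, this takes an extended chain rule on the Wasserstein
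space, the H\"older modulus of Brownian motion, and a detour through fourth moments. In the backward
case it takes a particle approximation, followed by a truncation and a Picard iteration.

We never violate the constraint. We solve the classical equation until $H$ vanishes, add $\ep\ld H$ to
the solution and $\ep$ to $K$, and start again. The result solves the original problem, except that
$K$ has jumps of size $\ep$. The uniqueness estimate therefore compares two such approximations, with an
error of order $\ep$. It only remains to count the jumps, and a first order Taylor inequality does
this.

Sending a diffusion back inside a domain by a jump is an old idea. It appears in Feller's return
processes \cite{Fe}, and small jumps are used to approximate a one-dimensional reflection in, for
instance, \cite{BBF}. Lemma \ref{lem:geo}(b) below is the exterior sphere condition of \cite{LS,Sa}. It
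also underlies the uniqueness proofs of \cite{BCCH}, from which we borrow the way of recovering $K$ from
the reflection term. Bounding $K$ by means of an interior point of a convex set goes back to Tanaka
\cite{Ta}; see \cite{GPP,BCCH} for BSDEs. Our contribution is to run the jump construction on the law,
and to show that it then replaces all the tools listed above.

\subsection{Organization of this work}
The rest of this introduction collects the facts common to both problems. Section \ref{sec:F} treats
\eqref{eq:F}, with or without common noise, and Section \ref{sec:B} treats \eqref{eq:B}.

\subsection{Notations and mathematical tools}

\subsubsection*{Notations}
We fix $T>0$; forward solutions on $[0,\infty)$ are obtained by pasting, thanks to uniqueness. As in
\cite{BCCH}, $(\Omega,\p)=(\Omega^0\times\Omega^1,\p^0\otimes\p^1)$. The first factor carries a
filtration $\F^0$ and a $d$-dimensional $\F^0$-Brownian motion $B$. The second carries $W$ and its
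completed filtration $\F^W$. We endow $\Omega$ with the usual augmentation of the product filtration. We
also allow $\Omega^1$ to be a single point, with $W=0$. This is the case \emph{without common noise}, in
which ``$\F^W$-adapted'' means deterministic.

Let $\HH=L^2(\Omega^0;\R^n)$. We view a random variable $U$ on $\Omega$ as the $\HH$-valued map
$\omega^1\mapsto U(\cdot,\omega^1)$. Thus the law $[U|W]$ of $U(\cdot,\omega^1)$ and the quantities
\[
\la U,U'\ra=\E^0[U\cdot U'],\qquad \|U\|^2=\E^0|U|^2,\qquad \rho(U)=\sqrt{1+\|U\|^2}
\]
are functions of $\omega^1$. By Fubini's theorem they are $\F^W$-adapted along adapted processes. For a
matrix $\gamma$ we write $\|\gamma\|^2=\E^0|\gamma|^2$ and $\la U,\gamma\ra=\E^0[\gamma^*U]$.

We denote by $\cS$ the space of c\`adl\`ag adapted processes with $\E\sup_t|U_t|^2<\infty$, and by $\cM$
that of progressive processes with $\E\int_0^T|U_t|^2dt<\infty$. By dominated convergence, a process of
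$\cS$ is a.s.\ c\`adl\`ag as a path in $\HH$, and continuous in $\HH$ if it is continuous. For $\ep\ge0$,
$\K_\ep$ is the set of nondecreasing, c\`adl\`ag, $\F^W$-adapted processes $K$ with $K_0=0$ and jumps at
most $\ep$. The symbol $\int_s^t$ stands for $\int_{(s,t]}$. Constants $C$ depend only on the data, and
never on $\ep$.

\subsubsection*{Derivatives}
For $x\in\HH$ put $h(x)=H([x])$. Throughout the paper we make the following assumption.
\begin{description}
\item[(HH)] The function $h$ is Fr\'echet differentiable, and there are $L\ge1$ and $\beta>0$ such that
its gradient $g$ satisfies, for all $x,y\in\HH$,
\[
\|g(x)\|\le L,\qquad \|g(x)-g(y)\|\le L\|x-y\|,\qquad \|g(x)\|\ge\beta\ \text{ if }h(x)=0.
\]
\end{description}
The only fact we need about the Lions derivative is that $g(x)=\ld H([x])(x)$ for a Borel function
$(\mu,z)\mapsto\ld H(\mu)(z)$; see \cite[Proposition 5.25 and Corollary 5.38]{CD}. In particular $g$
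preserves adaptedness and maps constants to constants. The constraint and the direction of reflection in
\eqref{eq:F} now read $h(X_s)$ and $g(X_s)$.

Since $\min(r^2,r)\le3(\sqrt{1+r^2}-1)$ for $r\ge 0$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|h(y)-h(x)-\la g(x),y-x\ra|\le\min\big(\tfrac L2\|y-x\|^2,\,2L\|y-x\|\big)\le6L\big(\rho(y-x)-1\big).
\end{equation}
The quadratic bound in \eqref{eq:taylor} has two immediate consequences.

\begin{lem}\label{lem:geo}
\textup{(a)} If $h(x)\ge0$ and $0<\ep\le1/L$, then $h(x+\ep g(x))\ge h(x)+\frac\ep2\|g(x)\|^2>0$.

\textup{(b)} If $h(x)=0\le h(y)$, then $2\la g(x),x-y\ra\le L\|x-y\|^2$.
\end{lem}

\subsubsection*{It\^o's formula}
If $\phi$ is progressive and $\E(\int_0^T|\phi_s|^2ds)^{1/2}<\infty$, then
\begin{equation}\label{eq:fubini}
\E^0\int_0^t\phi_s\cdot dB_s=0,\qquad \E^0\int_0^t\phi_s\cdot dW_s=\int_0^t\E^0[\phi_s]\cdot dW_s .
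\end{equation}
This is clear for elementary $\phi$, and extends by density thanks to the Burkholder--Davis--Gundy and
Minkowski inequalities. Now let $U\in\cS$ satisfy $dU=\alpha\,dt+\gamma_0\,dB+\gamma_1\,dW+dQ$, where
$\alpha$ and $\gamma=(\gamma_0,\gamma_1)$ are in $\cM$ and $Q$ has square integrable total variation.
Applying $\E^0$ to the classical formula for $|U|^2$, we get
\begin{equation}\label{eq:ito}
d\|U\|^2=\big(2\la U,\alpha\ra+\|\gamma\|^2\big)dt+2\la U,\gamma_1\ra\cdot dW+\E^0[(U_-+U)\cdot dQ].
\end{equation}

\subsubsection*{The reflection term}
A process $K\in\K_\ep$ does not depend on $\omega^0$. Hence, by Minkowski's inequality,
\begin{equation}\label{eq:mink}
\Big\|\int_0^T|g(X_s)|\,dK_s\Big\|\le LK_T ,
\end{equation}
and, by Fubini's theorem, $R_t=\int_0^tg(X_s)\,dK_s$ can be read either pathwise or as an integral in
$\HH$. If $X$ is continuous in $\HH$, $K$ is continuous and $h(X)=0$ $dK$-a.e., then
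\begin{equation}\label{eq:K}
K_t=\int_0^t\Big\la\frac{g(X_s)}{\|g(X_s)\|^2\vee\beta^2},\,dR_s\Big\ra .
\end{equation}
The right-hand side is a limit of Riemann sums involving only $X$ and $R$ on $[0,t]$.

The next lemma will conclude both existence proofs.

\begin{lem}\label{lem:limit}
Let $\ep_k\to0$, $X^k\in\cS$ and $K^k\in\K_{\ep_k}$. Let $\bar X^k_s$ stand either for $X^k_s$ or for
$X^k_{s-}$. Suppose that, with a fixed sign,
\[
X^k=V^k\pm R^k,\qquad R^k_t=\int_0^tg(\bar X^k_s)\,dK^k_s,\qquad h(X^k)\ge0,\qquad
\int_0^Th(\bar X^k_s)\,dK^k_s=0,
\]
where the $V^k$ are continuous and converge to $V$ in $\cS$. Suppose also that
$\sup_k\E(K^k_T)^2<\infty$ and that $\E\sup_t\|X^k_t-X^l_t\|^2\to0$ as $k,l\to\infty$. Then $X^k$
converges in $\cS$ to a continuous process $X$, and there is $K\in\K_0$ such that
\[
X=V\pm\int_0^\cdot g(X_s)\,dK_s,\qquad h(X)\ge0,\qquad\int_0^Th(X_s)\,dK_s=0 .
\]
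Moreover $K_T\le\liminf K^k_T$ a.s.\ along a subsequence.
\end{lem}

\begin{proof}
Let $Q=R^k-R^l$. By assumption, $\E\sup_t\|Q_t\|^2\to0$. From $|Q_t|^2=\int_0^t(Q_{s-}+Q_s)\cdot dQ_s$ we
obtain
\[
\E\sup_t|Q_t|^2\le2L\,\E\big[\sup_t\|Q_t\|\,(K^k_T+K^l_T)\big]\longrightarrow0 .
\]
Thus $R^k\to R$ and $X^k\to X=V\pm R$ in $\cS$. These limits are continuous, because
$\E\sum_t|\Delta R^k_t|^2\le L^2\ep_k\E K^k_T\to0$.

Along a subsequence, for almost every $\omega^1$, both convergences are uniform in $\HH$ and, by Fatou's
lemma, $\liminf K^k_T<\infty$. Fix such an $\omega^1$. By Helly's theorem, the measures $dK^k$ have a weak
limit point $\kappa$ on $[0,T]$ of mass $\liminf K^k_T$. Since $h(\bar X^k)$ and $g(\bar X^k)$ converge
uniformly to the continuous functions $h(X)$ and $g(X)$, we get
\[
h(X)\ge0,\qquad\int_{[0,T]}h(X_s)\,\kappa(ds)=0,\qquad R_t=\int_{[0,t]}g(X_s)\,\kappa(ds).
\]
The last identity is first obtained when $\kappa(\{t\})=0$ or $t=T$, and then for all $t$ by right
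continuity. As $R$ is continuous, $R_0=0$ and $\|g(X)\|\ge\beta$ $\kappa$-a.e., the measure $\kappa$ has
no atom. So $K_t=\kappa([0,t])$ is continuous, and \eqref{eq:K} shows that it is $\F^W$-adapted.
\end{proof}

\section{SDEs with normal reflection in law and in conditional law}\label{sec:F}

In this section we solve \eqref{eq:F} under \A{HH} and the following conditions.
\begin{description}
\item[(Hc)] The coefficients $b(t,x)$ and $\sigma(t,x)=(\sigma_0,\sigma_1)(t,x)$ are progressively
measurable and $L$-Lipschitz in $x$. Almost surely, $\|b(t,0)\|\le L$ and $|\sigma(t,x)|\le L$ for all
$(t,x)$.
\item[(H0)] The initial datum $\zeta\in\HH$ is $\F^0_0$-measurable and $h(\zeta)\ge0$.
\end{description}

\subsubsection*{Comments on the assumptions}
For $L$ large enough, these conditions follow from the hypotheses of \cite[Theorem 8]{BCCH}, taking for
$\Omega^1$ a single point, and from those of \cite[Theorem 11]{BCCH}. Under \A{Hc}, the SDE without
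reflection, started at a stopping time from a square integrable value, has a unique solution, which is
continuous and in $\cS$. This is the only existence result used in this section.

\begin{df}
A solution of \eqref{eq:F} is a pair $(X,K)$ satisfying \eqref{eq:F}, where $X$ is continuous, adapted
and $\HH$-valued, $X_0=\zeta$, and $K\in\K_0$.
\end{df}

\begin{thm}\label{thm:F}
Under \A{HH}, \A{Hc} and \A{H0}, equation \eqref{eq:F} has a unique solution. It satisfies
\[
\E\sup_{t\le T}|X_t|^2\le C,\qquad \E\,e^{\theta K_T}\le C_\theta\quad\text{for all }\theta>0 .
\]
\end{thm}

\begin{proof}
For $\ep\ge0$, call \emph{$\ep$-solution} a pair $(X,K)$, with $X$ c\`adl\`ag and adapted, $X_0\in\HH$ and
$K\in\K_\ep$, which satisfies \eqref{eq:F} with $X_{s-}$ in place of $X_s$ in the two $dK$ integrals. A
solution is a $0$-solution.

\smallskip\noindent\textbf{Step 1: Stability and uniqueness.}
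Let $(X,K)$ be an $\ep$-solution and $(X',K')$ an $\ep'$-solution. Put $D=X-X'$ and
$A_t=3L^2(t+K_t+K'_t)$. We claim that, for all $\lambda>0$,
\begin{equation}\label{eq:stab}
\p\Big(\sup_te^{-A_t}\|D_t\|^2>\lambda\Big)\le\frac{\|D_0\|^2+\ep+\ep'}{\lambda}.
\end{equation}
Stopped at the first time $K+K'$ reaches a given level, the reflection terms are in $\cS$ by
\eqref{eq:mink}. So are $X$ and $X'$, by the usual estimate for Lipschitz SDEs. We may therefore apply
\eqref{eq:ito} to $D$, with $dQ=g(X_-)\,dK-g(X'_-)\,dK'$. We have $h(X_-)=0\le h(X'_-)$ $dK$-a.e., and
symmetrically for $dK'$. Hence Lemma \ref{lem:geo}(b) gives
\[
\E^0[(D_-+D)\cdot dQ]=2\la D_-,dQ\ra+\|\Delta Q\|^2\le L\|D_-\|^2(dK+dK')+2L^2(\ep\,dK+\ep'dK').
\]
The $dt$ term in \eqref{eq:ito} is at most $3L^2\|D\|^2dt$. Thus $v=\|D\|^2+\ep+\ep'$ satisfies
$dv\le v_-\,dA+dM$ for a continuous local martingale $M$ with $M_0=0$. Since
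$d(e^{-A})\le-e^{-A}dA$, at jumps as well, integration by parts yields
\[
0\le e^{-A_t}v_t=v_0+\int_0^te^{-A_s}dv_s+\int_0^tv_{s-}\,d(e^{-A_s})\le v_0+\int_0^te^{-A_s}dM_s .
\]
The right-hand side is a nonnegative local martingale, and its maximal inequality gives
\eqref{eq:stab}.

For two solutions, \eqref{eq:stab} gives $X=X'$. Their reflection terms then agree, and $K=K'$ by
\eqref{eq:K}.

\smallskip\noindent\textbf{Step 2: Approximate solutions.}
Fix $0<\ep\le1/L$. Put $\tau_0=0$ and $X_0=\zeta+\ep g(\zeta)$, so that $h(X_0)>0$ by Lemma
\ref{lem:geo}(a). Suppose that $X$ is defined up to an $\F^W$-stopping time $\tau_j$, with
$h(X_{\tau_j})>0$ on $\{\tau_j\le T\}$. From $\tau_j$ on, let $X$ follow the SDE without reflection until
the first time $\tau_{j+1}\in(\tau_j,T]$ at which $h(X)$ vanishes, with $\tau_{j+1}=\infty$ if there is
none. Along this piece $h(X)$ is continuous and $\F^W$-adapted, so $\tau_{j+1}$ is an $\F^W$-stopping time.
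On $\{\tau_{j+1}\le T\}$, set
\[
X_{\tau_{j+1}}=X_{\tau_{j+1}-}+\ep\,g(X_{\tau_{j+1}-}).
\]
This value is square integrable and measurable at time $\tau_{j+1}$. By Lemma \ref{lem:geo}(a),
\begin{equation}\label{eq:gain}
h(X_{\tau_{j+1}})\ge\ep\beta^2/2,
\end{equation}
so the induction goes on. Let $K_t=\ep\,\#\{j\ge1:\tau_j\le t\}$. Then $(X,K)$ is an $\ep$-solution on
$I=[0,T]\cap[0,\lim_j\tau_j)$.

\smallskip\noindent\textbf{Step 3: Estimate on $K$.}
On $[\tau_j,\tau_{j+1})$, let $U$ be either $X$ or $X-X_{\tau_j}$. By \eqref{eq:ito} and the concavity of
$u\mapsto\sqrt{1+u}$,
\begin{equation}\label{eq:rho}
d\rho(U)\le\big(\|b\|+\tfrac12\|\sigma\|^2\big)dt+\frac{\la U,\sigma_1\ra}{\rho(U)}\cdot dW
\le C\rho(X)\,dt+\frac{\la U,\sigma_1\ra}{\rho(U)}\cdot dW,
\end{equation}
where the coefficients are evaluated at $(t,X_t)$. The integrand against $dW$ is bounded by $L$.

Take first $U=X$. Each jump increases $\rho(X)$ by at most $L\ep$, so that
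\begin{equation}\label{eq:X}
\rho(X_t)\le\rho(X_0)+C\int_0^t\rho(X_s)\,ds+N_t+LK_t,\qquad t\in I,
\end{equation}
where $N$ is a stochastic integral with integrand bounded by $L$.

Take next $U=X-X_{\tau_j}$, with $j\ge1$. If $\tau_{j+1}\le T$, then $h$ has decreased from at least
$\ep\beta^2/2$ to $0$ between the two jumps, by \eqref{eq:gain}. Using \eqref{eq:taylor}, then
\eqref{eq:rho} and \eqref{eq:fubini}, we find
\begin{equation}\label{eq:exc}
\frac{\ep\beta^2}2\le6L\big(\rho(U_{\tau_{j+1}-})-1\big)-\la g(X_{\tau_j}),U_{\tau_{j+1}-}\ra
\le C\int_{\tau_j}^{\tau_{j+1}}\rho(X_s)\,ds+N'_{\tau_{j+1}}-N'_{\tau_j},
\end{equation}
where $dN'=\la 6L\,U/\rho(U)-g(X_{\tau_j}),\sigma_1\ra\cdot dW$ on $[\tau_j,\tau_{j+1})$. This integrand is
bounded by $7L^2$. We extend the integrands of $N$ and $N'$ by zero where they are not defined, and put
$N^*=\sup_{t\le T}(|N_t|+|N'_t|)$. Summing \eqref{eq:exc} over $j$ gives
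\[
K_t\le\ep+C\int_0^t\rho(X_s)\,ds+CN^*,\qquad t\in I .
\]
We insert this bound in \eqref{eq:X} and apply Gronwall's lemma path by path:
\[
\rho(X_t)+K_t\le C(1+N^*),\qquad t\in I .
\]
In particular $K$ is bounded on $I$, so there are finitely many jumps and $I=[0,T]$. Since the brackets
of $N$ and $N'$ are bounded by $49L^4T$, all exponential moments of $N^*$ are bounded uniformly in $\ep$.
Therefore
\begin{equation}\label{eq:moments}
\E\exp\big(\theta K_T+\theta\sup_t\|X_t\|\big)\le C_\theta,\qquad\theta>0 .
\end{equation}
By the equation, Doob's inequality and \eqref{eq:mink}, we also have $\E\sup_t|X_t|^2\le C$.

\smallskip\noindent\textbf{Step 4: Passage to the limit.}
Let $(X^k,K^k)$ be the pair built with $\ep_k=1/(kL)$. By \eqref{eq:stab} and \eqref{eq:moments},
$\sup_t\|X^k_t-X^l_t\|$ tends to $0$ in probability as $k,l\to\infty$. It is bounded in $L^4$, so it
tends to $0$ in $L^2$. As the coefficients are Lipschitz, the processes
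\[
V^k=X^k_0+\int_0^\cdot b(s,X^k_s)\,ds+\int_0^\cdot\sigma_0(s,X^k_s)\,dB_s
+\int_0^\cdot\sigma_1(s,X^k_s)\,dW_s
\]
converge in $\cS$. Lemma \ref{lem:limit} provides a limit $(X,K)$. Since $X^k\to X$ in $\cS$, the limit of
$V^k$ is the same expression with $X$ in place of $X^k$, and $(X,K)$ solves \eqref{eq:F}. The moment
bounds follow from those of Step 3 and Fatou's lemma.
\end{proof}

\begin{rem}
Without common noise, $N=N'=0$, and \eqref{eq:exc} says that consecutive jumps are at least $\ep/C$ apart.
Hence $K^k_t-K^k_s\le C(t-s)+\ep_k$. As $dK$ is a weak limit point of $(dK^k)$, the function $K$ is
Lipschitz, as was observed in \cite{BCCH}.
\end{rem}

\section{Backward SDEs with normal reflection in law}\label{sec:B}

Here there is no common noise, so that $\HH=L^2(\Omega;\R^n)$, and the filtration is the augmented
filtration of $B$. We solve \eqref{eq:B} under \A{HH} and the following conditions, which are among the
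hypotheses of \cite[Theorem 24]{BCCH}.
\begin{description}
\item[(A1)] The driver $f(t,y,z)$ is progressively measurable and $L$-Lipschitz in $(y,z)$, and
$f(\cdot,0,0)\in\cM$.
\item[(A2)] The function $h$ is concave: $h(y)\le h(x)+\la g(x),y-x\ra$ for all $x,y\in\HH$.
\item[(A3)] The terminal value $\xi\in\HH$ is $\F_T$-measurable and $h(\xi)\ge0$.
\end{description}
We use the theorem of Pardoux and Peng \cite{PP}: under \A{A1}, for each $\tau\in[0,T]$ and each square
integrable $\F_\tau$-measurable terminal value, the BSDE without reflection has a unique solution on
$[0,\tau]$ in $\cS\times\cM$, and its first component is continuous.

\begin{df}
A solution of \eqref{eq:B} is a triple $(Y,Z,K)\in\cS\times\cM\times\K_0$ satisfying \eqref{eq:B}.
\end{df}

\begin{thm}\label{thm:B}
Under \A{HH} and \A{A1}--\A{A3}, equation \eqref{eq:B} has a unique solution.
\end{thm}

\begin{proof}
We now call \emph{$\ep$-solution} a triple in $\cS\times\cM\times\K_\ep$ satisfying \eqref{eq:B}. Its jumps
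are given by $Y_{t-}=Y_t+g(Y_t)\Delta K_t$.

\smallskip\noindent\textbf{Step 1: Stability and uniqueness.}
Let $(Y,Z,K)$ be an $\ep$-solution and $(Y',Z',K')$ an $\ep'$-solution. Put $D=Y-Y'$ and
$dQ=g(Y)\,dK-g(Y')\,dK'$. By \eqref{eq:ito},
\[
\|D_t\|^2+\int_t^T\|Z_s-Z'_s\|^2ds=2\int_t^T\la D_s,f(s,Y_s,Z_s)-f(s,Y'_s,Z'_s)\ra\,ds
+2\int_t^T\la D_s,dQ_s\ra+\sum_{s>t}\|\Delta Q_s\|^2 .
\]
By concavity, $\la D,g(Y)\ra\le h(Y)-h(Y')\le0$ $dK$-a.e., and symmetrically for $dK'$. So the second
term on the right is nonpositive. The third is at most $2L^2(\ep K_T+\ep'K'_T)$. Young's inequality and
Gronwall's lemma give
\begin{equation}\label{eq:stabB}
\sup_t\|Y_t-Y'_t\|^2+\int_0^T\|Z_s-Z'_s\|^2ds\le C(\ep K_T+\ep'K'_T).
\end{equation}
For $\ep=\ep'=0$ we get $(Y,Z)=(Y',Z')$, and then $K=K'$ by \eqref{eq:K}.

\smallskip\noindent\textbf{Step 2: Approximate solutions.}
Fix $0<\ep\le1/L$ and put $\tau_0=T$, $\xi_0=\xi$. Given $\tau_j$ and $\xi_j$, let $(Y^j,Z^j)$ solve the
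BSDE without reflection on $[0,\tau_j]$ with terminal value $\xi_j$. Define the deterministic time
\[
\tau_{j+1}=\sup\{t\le\tau_j:\ h(Y^j_t)=0\},\qquad\sup\emptyset=0 .
\]
If $\tau_{j+1}=0$, we stop. Otherwise we continue with the $\F_{\tau_{j+1}}$-measurable value
$\xi_{j+1}=Y^j_{\tau_{j+1}}+\ep g(Y^j_{\tau_{j+1}})$. By Lemma \ref{lem:geo}(a), $h(\xi_j)>0$ for $j\ge1$,
so that $\tau_{j+1}<\tau_j$ for $j\ge1$. By continuity, $h(Y^j)\ge0$ on $[\tau_{j+1},\tau_j]$. Set
$Y_T=\xi$ and $(Y,Z)=(Y^j,Z^j)$ on $[\tau_{j+1},\tau_j)$. If the construction stops, we obtain an
$\ep$-solution, with $K_t=\ep\,\#\{j\ge1:0<\tau_j\le t\}$.

\smallskip\noindent\textbf{Step 3: Estimate on $K$.}
Let $a_0=\E\xi$. Since $g(a_0)$ is a constant, \A{A2} gives $h(a_0)\ge h(\xi)\ge0$. By Lemma
\ref{lem:geo}(a), the constant $a=a_0+g(a_0)/L$ satisfies $h(a)>0$. If $h(y)=0$, then
$\la g(y),y-a\ra\le-h(a)$ by concavity. So, for $\ep\le h(a)/L^2$,
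\begin{equation}\label{eq:kick}
\|y+\ep g(y)-a\|^2\le\|y-a\|^2-2\ep h(a)+\ep^2L^2\le\|y-a\|^2-\ep h(a).
\end{equation}
Between jumps, \eqref{eq:ito} and Young's inequality give
\[
-\frac d{dt}\|Y_t-a\|^2=2\la Y_t-a,f(t,Y_t,Z_t)\ra-\|Z_t\|^2\le C\|Y_t-a\|^2+\|f(t,a,0)\|^2 .
\]
Hence, for all $t>\inf_j\tau_j$,
\[
\|Y_t-a\|^2+h(a)\,\ep\,\#\{j\ge1:\tau_j>t\}\le\|\xi-a\|^2
+\int_t^T\big(C\|Y_s-a\|^2+\|f(s,a,0)\|^2\big)ds .
\]
By Gronwall's lemma, the left-hand side is at most $C$. So the construction stops, and $K_T\le C$.

\smallskip\noindent\textbf{Step 4: Passage to the limit.}
Let $(Y^k,Z^k,K^k)$ now denote the $\ep_k$-solution so obtained, where $\ep_k\to0$. By \eqref{eq:stabB},
$\sup_t\|Y^k_t-Y^l_t\|\to0$ and $Z^k$ converges in $\cM$ to some $Z$. Thus
\[
V^k=Y^k_0-\int_0^\cdot f(s,Y^k_s,Z^k_s)\,ds+\int_0^\cdot Z^k_s\,dB_s
\]
converges in $\cS$. Since $Y^k=V^k-\int_0^\cdot g(Y^k_s)\,dK^k_s$ and $Y^k_T=\xi$, Lemma \ref{lem:limit}
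provides $Y$ and $K$ such that $(Y,Z,K)$ solves \eqref{eq:B}.
\end{proof}

\begin{rem}
The introductory Theorem 6 of \cite{BCCH} concerns \eqref{eq:F} under different growth conditions. There
is no common noise, $H(\mu)=\int\ell\,d\mu$ for a concave $C^2$ function $\ell$ with bounded Hessian and
nowhere vanishing gradient, and the Lipschitz coefficient $\sigma$ only satisfies
$\sup_t\|\sigma(t,0)\|<\infty$. Then $g(x)=\nabla\ell(x)$ is Lipschitz, and on each ball of $\HH$ the
functions $\|g\|$, $\|\sigma(t,\cdot)\|$ and (by Chebyshev's inequality) $1/\|g\|$ are bounded. The proof of
Theorem \ref{thm:F} uses these bounds only on a ball containing the paths, so it suffices to find such a
ball.

Any solution is in $\cS$, since $\nabla\ell$ is Lipschitz and $K$ is deterministic. For the
approximations, choose $a$ as in Step 3 above, with $\zeta$ in place of $\xi$. Between jumps,
$1+\|X_t-a\|^2$ grows at most like $e^{Ct}$, which defines a radius independent of small $\ep$. Inside the
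ball of this radius around $a$, \eqref{eq:kick} shows that the jumps decrease $\|X-a\|$ once $\ep$ is
small. By induction on the jumps, the approximations stay in this ball.
\end{rem}

\end{document}
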